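\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\def\R{\mathbb{R}}
\def\G{\mathrm{G}}
\def\T{\mathrm{T}}
\def\id{\mathrm{id}}
\def\scal{\mathrm{scal}}
\def\la{\langle}
\def\ra{\rangle}
\newcommand{\ins}{\mathbin{\lrcorner}}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Infinitesimal nearly parallel $\G_2$-deformations]{An elementary approach to infinitesimal deformations of nearly parallel $\G_2$-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Alexandrov and Semmelmann which describes the infinitesimal deformations of a compact nearly parallel $\G_2$-manifold by two first order equations. One inclusion comes from the orthogonality of exact and co-exact $2$-forms, the other from the product rule for the Levi-Civita connection. The same computation also yields their description of the infinitesimal Einstein deformations.
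\end{abstract}

\maketitle

\section{Introduction}

A $\G_2$-structure on a $7$-manifold $M$, with defining $3$-form $\sigma$ and metric $g$, is called nearly parallel if $d\sigma=\tau_0\,{*\sigma}$ for a constant $\tau_0\neq0$. Such structures correspond to real Killing spinors, and their metrics are Einstein with $\scal=\frac{21}{8}\tau_0^2$ (cf.~\cite{FKMS}). Deforming them is therefore a possible way of deforming Einstein metrics.

\medskip

The linearized problem was solved by Alexandrov and Semmelmann \cite[Theorem~3.5]{AS}. For compact $M$ they showed that the space of infinitesimal deformations is a direct sum $D_1\oplus D_3$. Here $D_1$ consists of certain Killing $1$-forms and $D_3$ of the $3$-forms $\gamma$ of type $\Lambda^3_{27}$ with $*d\gamma=-\tau_0\gamma$. To split the linearized equation they follow covariant derivatives through the irreducible summands of $\T\otimes\Lambda^3_{27}$ and $\T\otimes\Lambda^2_{14}$. For the converse they must show that elements of $D_3$ give infinitesimal Einstein deformations. They do this by comparing both the Hodge and the Lichnerowicz Laplacian with a third operator, built from the canonical $\G_2$-connection.

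\medskip

Several other approaches are known. Dwivedi and Singhal \cite{DS} construct a slice for the diffeomorphism group from the mapping properties of a Dirac type operator. Nagy and Semmelmann \cite{NS} treat proper structures by means of a splitting of the space of $4$-forms which is invariant under the linearized operator. Ohno \cite{Ohno} proves a spinorial version. He starts from M.~Wang's deformation theory of Killing spinors \cite{Wang}, which contains the spinorial counterparts of the splitting and of the Einstein property, and translates it into forms using the canonical connection and formulas of \cite{AS}.

\medskip

In this article we prove the theorem, for all compact nearly parallel $\G_2$-manifolds, by two direct arguments. In Section~\ref{sec3} we take the exterior derivative of the linearized equation. The result is an identity among three $2$-forms, one of which is $L^2$-orthogonal to the other two, and this splits the equation. In Section~\ref{sec4} we obtain the Einstein property by applying the Hodge Laplacian to the product of a symmetric tensor with $\sigma$. We need no auxiliary connection, no spinors, no elliptic splitting and no representation theory beyond the types of $2$-forms and $3$-forms. Section~\ref{sec5}, which is not needed for the main theorem, recovers the description of all infinitesimal Einstein deformations in \cite[Theorem~6.2]{AS}.

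\medskip

The statements below are known, and our contribution is the shorter route to them. Versions of Lemma~\ref{gauge} and Proposition~\ref{oneforms} appear in \cite{AS,DS,LS}, and Proposition~\ref{laplace} is equivalent to \cite[Proposition~6.1]{AS}. We prove all three here. Our integration by parts condenses one that occurs in \cite[Proposition~3.4]{AS}. Section~\ref{sec4} relies on two familiar ideas. The first is that the Weyl curvature takes values in $\mathfrak g_2$, which is the integrability condition for a Killing spinor \cite{BFGK}. The second is that a curvature term with values in a subalgebra commutes with maps equivariant under that subalgebra (cf.~\cite{SW}). Relating Laplacians through multiplication by a Killing spinor is also an old device in Kaluza--Klein theory \cite{DNP}.

\section{Preliminaries}

We identify vectors and $1$-forms on $\T=\R^7$ and write $e_1,\dots,e_7$ for an orthonormal basis. With the sign conventions of \cite{AS}, the group $\G_2$ is the stabilizer of
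$$
\sigma=e^{123}+e^{145}+e^{246}+e^{347}-e^{167}+e^{257}-e^{356}.
$$
We put $\psi=*\sigma$. Recall that $*^2=\id$ in dimension $7$, and that
$$
*(X\wedge\sigma)=-X\ins\psi,\qquad *(X\wedge\psi)=X\ins\sigma .
$$

A $2$-tensor $A=\sum A_{ij}\,e_i\otimes e_j$ is regarded as the endomorphism with matrix $(A_{ij})$. This applies in particular to $2$-forms, with $X\wedge Y=X\otimes Y-Y\otimes X$. The extension of $A$ to a derivation of the tensor algebra is denoted by $A_*$. On forms it satisfies
\begin{equation}\label{der}
A_*\alpha=\sum_{i,j}A_{ij}\,e_i\wedge(e_j\ins\alpha),\qquad
X\wedge A_*\alpha=A_*(X\wedge\alpha)-AX\wedge\alpha .
\end{equation}
Let $S^2_0$ be the space of trace-free symmetric $2$-tensors. Diagonalizing $h\in S^2_0$, one sees that for every form $\alpha$
\begin{equation}\label{star}
*(h_*\alpha)=-h_*(*\alpha).
\end{equation}

We use the following standard linear algebra (cf.~\cite[Section~2]{Bryant}, where the opposite orientation is chosen).

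\begin{enumerate}
\item[(A)] There is an orthogonal splitting $\Lambda^2=\Lambda^2_7\oplus\Lambda^2_{14}$, where $\Lambda^2_7=\{X\ins\sigma\}$ and $\Lambda^2_{14}=\mathfrak g_2=\{\omega\mid\omega_*\sigma=0\}$. The map $\beta\mapsto *(\beta\wedge\sigma)$ is $-2\,\id$ on $\Lambda^2_7$ and $\id$ on $\Lambda^2_{14}$. Moreover,
$$
(X\ins\sigma)\wedge\sigma=-2X\wedge\psi,\qquad (X\ins\sigma)\wedge\psi=3\,{*X}.
$$
\item[(B)] There is an orthogonal splitting $\Lambda^3=\R\sigma\oplus\Lambda^3_7\oplus\Lambda^3_{27}$, where $\Lambda^3_7=\{X\ins\psi\}$. The map $A\mapsto A_*\sigma$ sends $\id$ to $3\sigma$, sends $\Lambda^2$ onto $\Lambda^3_7$, and sends $S^2_0$ isomorphically onto $\Lambda^3_{27}$, with $|h_*\sigma|^2=2\sum h_{ij}^2$.
\end{enumerate}
By (B), the form $A_*\sigma$ lies in $\Lambda^3_7$ only if $A$ is skew-symmetric, and
\begin{equation}\label{pair}
\la h_*\sigma,A_*\sigma\ra=2\la h,A\ra\qquad\text{for all } h\in S^2_0,\ A\in\T\otimes\T .
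\end{equation}

From now on $(M,\sigma)$ is a compact nearly parallel $\G_2$-manifold with Levi-Civita connection $\nabla$. The equation $d\sigma=\tau_0\psi$ gives $d\psi=0$, and it is equivalent to (cf.~\cite{FG,FKMS})
\begin{equation}\label{np}
\nabla_X\sigma=\tfrac{\tau_0}{4}\,X\ins\psi,\qquad \nabla_X\psi=-\tfrac{\tau_0}{4}\,X\wedge\sigma .
\end{equation}
We write $\Omega^p_r$ for the sections of $\Lambda^p_r$ and $(\cdot,\cdot)$ for the $L^2$-product, and we abbreviate $\nabla_{e_i}$ to $\nabla_i$. The codifferential on $p$-forms is $d^*=(-1)^p*d\,*$, and $\Delta=dd^*+d^*d$. For a vector field $Y$ and a symmetric tensor $h$ we put $\nabla Y=\sum e_i\otimes\nabla_iY$ and $\delta h=-\sum(\nabla_ih)e_i$, so that $(h,\nabla Y)=(\delta h,Y)$.

\section{Deformations of $\G_2$-structures}\label{sec3}

We begin with the definition from \cite{AS}. The symbol $\Delta_L$ denotes the Lichnerowicz Laplacian, which is recalled in Section~\ref{sec4}.

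\begin{Definition}
An \emph{infinitesimal deformation} of $(M,\sigma)$ is a pair of forms $f_1\in\Omega^1$ and $f_3=h_*\sigma\in\Omega^3_{27}$, where $h$ is a section of $S^2_0$, such that
\begin{gather}
\delta h=0,\qquad \Delta_Lh=\tfrac34\tau_0^2\,h,\label{einstein}\\
\big[\,d*(f_1\wedge\sigma)-\tau_0\,f_1\wedge\sigma\,\big]+\big[\,df_3+\tau_0\,{*f_3}\,\big]=0.\label{lin}
\end{gather}
\end{Definition}

These are the equations satisfied by the tangent vector $\dot\sigma=*(f_1\wedge\sigma)+f_3$ to a curve of nearly parallel structures of fixed volume whose metrics lie in the Ebin slice. One then has $\dot g=2h$. In \cite{AS} the equations \eqref{einstein} are written for the tensor $\mathbf j(f_3)=-4h$.

Our aim is to show that the two brackets in \eqref{lin} vanish separately. Both preparatory results follow from one formula. For any vector field $Y$, equation \eqref{np} gives
\begin{equation}\label{dY}
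\begin{aligned}
d(Y\ins\sigma)&=\sum e_i\wedge(\nabla_iY\ins\sigma)+\tfrac{\tau_0}{4}\sum e_i\wedge(Y\ins e_i\ins\psi)\\
&=(\nabla Y)_*\sigma-\tfrac{3\tau_0}{4}\,Y\ins\psi .
\end{aligned}
\end{equation}

\begin{Lemma}\label{gauge}
Let $h$ be a section of $S^2_0$ and $\gamma=h_*\sigma$. Then $\delta h=0$ if and only if $d^*\gamma\in\Omega^2_{14}$.
\end{Lemma}

\begin{proof}
Since $\gamma$ is orthogonal to $Y\ins\psi$, equations \eqref{dY} and \eqref{pair} show that for every vector field $Y$
\[
(d^*\gamma,Y\ins\sigma)=(\gamma,(\nabla Y)_*\sigma)=2(h,\nabla Y)=2(\delta h,Y).\qedhere
\]
\end{proof}

\begin{Proposition}\label{oneforms}
For a $1$-form $X$ the equations
$$
dX=-\tfrac{\tau_0}{2}\,X\ins\sigma\qquad\text{and}\qquad \nabla X=-\tfrac{\tau_0}{4}\,X\ins\sigma
$$
are equivalent. If they hold, then
$$
d*(X\wedge\sigma)=\tau_0\,X\wedge\sigma,\qquad d^*X=0,\qquad \Delta X=\tfrac34\tau_0^2\,X .
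$$
\end{Proposition}

\begin{proof}
The skew-symmetric part of $\nabla X$ is $\frac12dX$, so the second equation implies the first. The first implies $d(X\ins\sigma)=0$. Then $(\nabla X)_*\sigma\in\Omega^3_7$ by \eqref{dY}, so $\nabla X$ is skew-symmetric and the second equation follows.

In particular $X$ is a Killing field. Hence $d^*X=0$ and the Lie derivative $L_X$ commutes with $*$. Cartan's formula gives $L_X\sigma=\tau_0X\ins\psi$ and $L_X\psi=d(X\ins\psi)$, and therefore
$$
d*(X\wedge\sigma)=-L_X\psi=-*L_X\sigma=\tau_0\,X\wedge\sigma .
$$
Finally, $*dX=-\frac{\tau_0}{2}X\wedge\psi$, and by (A)
\[
\Delta X=*d*dX=-\tfrac{\tau_0}{2}*(dX\wedge\psi)=\tfrac{\tau_0^2}{4}*\big((X\ins\sigma)\wedge\psi\big)=\tfrac34\tau_0^2\,X .\qedhere
\]
\end{proof}

We can now prove the main theorem.

\begin{Theorem}[Alexandrov--Semmelmann]\label{main}
On a compact nearly parallel $\G_2$-manifold the infinitesimal deformations form the space $D_1\oplus D_3$, where
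$$
D_1=\{f_1\in\Omega^1\mid\nabla f_1=-\tfrac{\tau_0}{4}f_1\ins\sigma\},\qquad
D_3=\{f_3\in\Omega^3_{27}\mid *df_3=-\tau_0f_3\}.
$$
The elements of $D_1$ and $D_3$ are co-closed and lie in the eigenspaces of $\Delta$ for $\frac34\tau_0^2$ and $\tau_0^2$ respectively. In particular both spaces are finite-dimensional.
\end{Theorem}

\begin{proof}
Let $(f_1,f_3)$ be an infinitesimal deformation and put
$$
\beta=df_1+\tfrac{\tau_0}{2}\,f_1\ins\sigma .
$$
By (A) we have $\beta\wedge\sigma=df_1\wedge\sigma-\tau_0f_1\wedge\psi=d(f_1\wedge\sigma)$. On the other hand, applying $d$ to \eqref{lin} gives $d(f_1\wedge\sigma)=d*f_3$. Thus $*(\beta\wedge\sigma)=-d^*f_3$. This form lies in $\Omega^2_{14}$ by Lemma~\ref{gauge}, so (A) yields $\beta=-d^*f_3$. Consequently
$$
\|\beta\|^2=-(df_1,d^*f_3)-\tfrac{\tau_0}{2}\,(f_1\ins\sigma,d^*f_3)=0,
$$
where the first product vanishes because $d^2=0$ and the second because $\Lambda^2_7\perp\Lambda^2_{14}$. By Proposition~\ref{oneforms}, $f_1\in D_1$ and the first bracket in \eqref{lin} is zero. Then so is the second, which means $f_3\in D_3$.

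Conversely, let $f_1\in D_1$ and $f_3=h_*\sigma\in D_3$. Both brackets in \eqref{lin} vanish, the first by Proposition~\ref{oneforms}. The form $f_3=-\tau_0^{-1}*df_3$ is co-closed. Hence $\delta h=0$ by Lemma~\ref{gauge}, and $\Delta f_3=(*d)^2f_3=\tau_0^2f_3$. Proposition~\ref{laplace} below, whose proof is independent of this section, now gives
$$
(\Delta_Lh)_*\sigma=\big(1-\tfrac12+\tfrac14\big)\tau_0^2\,f_3=\tfrac34\tau_0^2\,h_*\sigma .
$$
So \eqref{einstein} holds by (B). The assertions about $D_1$ are part of Proposition~\ref{oneforms}, and the eigenspaces of $\Delta$ on a compact manifold have finite dimension.
\end{proof}

\section{The Lichnerowicz Laplacian}\label{sec4}

Let $R$ be the curvature operator, i.e.\ the symmetric endomorphism of $\Lambda^2$ with $R(X\wedge Y)_*=\nabla^2_{X,Y}-\nabla^2_{Y,X}$. With our conventions $R=\id$ on the unit sphere. For any symmetric endomorphism $B$ of $\Lambda^2$ set
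$$
q(B)=-\sum_a(\omega_a)_*(B\omega_a)_* ,
$$
where $\{\omega_a\}$ is an arbitrary orthonormal basis of $\Lambda^2$, for instance $\{e_i\wedge e_j\}_{i<j}$. The Lichnerowicz Laplacian on tensors is $\Delta_L=\nabla^*\nabla+q(R)$. By the classical Weitzenb\"ock formula it equals $\Delta$ on forms (cf.~\cite[Chapter~1]{Besse}, \cite{SW}). In dimension $n$ the Casimir operator $q(\id)$ acts as $p(n-p)$ on $\Lambda^p$ and as $2n$ on $S^2_0$, as one sees on monomials and on diagonal tensors. In our case it acts as $12$ on $\Lambda^3$ and as $14$ on $S^2_0$.

\begin{Proposition}\label{laplace}
Let $h$ be a section of $S^2_0$ and $\gamma=h_*\sigma$. Then
$$
(\Delta_Lh)_*\sigma=\Delta\gamma+\tfrac{\tau_0}{2}\,\big({*d\gamma}+\delta h\ins\psi\big)+\tfrac{\tau_0^2}{4}\,\gamma .
$$
\end{Proposition}

\begin{proof}
Write $c=\tau_0/4$. Differentiating \eqref{np} gives
$$
\nabla^2_{X,Y}\sigma=-c^2\,Y\ins(X\wedge\sigma)=c^2\big(X\wedge(Y\ins\sigma)-g(X,Y)\sigma\big).
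$$
The trace and the skew-symmetric part of this equation are
$$
\nabla^*\nabla\sigma=4c^2\sigma,\qquad R(X\wedge Y)_*\sigma=c^2(X\wedge Y)_*\sigma .
$$
Thus the symmetric endomorphism $W=R-c^2\,\id$ takes values in $\mathfrak g_2$. Using an eigenbasis of $W$, we see that at each point $q(W)$ is a linear combination of operators $\omega_*\omega_*$ with $\omega\in\mathfrak g_2$. These commute with the $\G_2$-equivariant map $h\mapsto h_*\sigma$. Since $q(R)=q(W)+c^2q(\id)$, it follows that
\begin{equation}\label{curv}
q(R)\gamma=(q(R)h)_*\sigma+(12-14)\,c^2\gamma .
\end{equation}

Next, the product rule gives $\nabla_i\gamma=(\nabla_ih)_*\sigma+c\,h_*(e_i\ins\psi)$ and
\begin{equation}\label{rough}
\nabla^*\nabla\gamma=(\nabla^*\nabla h)_*\sigma-2c\,C+4c^2\gamma,
\qquad C:=\sum(\nabla_ih)_*(e_i\ins\psi).
\end{equation}
To identify $C$ we compute $d\gamma=\sum e_i\wedge\nabla_i\gamma$. By \eqref{der},
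\begin{align*}
\sum e_i\wedge(\nabla_ih)_*\sigma&=\sum(\nabla_ih)_*(e_i\wedge\sigma)+\delta h\wedge\sigma,\\
\sum e_i\wedge h_*(e_i\ins\psi)&=4h_*\psi-h_*\psi=3h_*\psi .
\end{align*}
Applying the Hodge operator and \eqref{star}, we obtain
\begin{equation}\label{curl}
*d\gamma=C-\delta h\ins\psi-3c\,\gamma .
\end{equation}
Now add \eqref{curv} and \eqref{rough} and eliminate $C$ by \eqref{curl}. The result is
\[
\Delta\gamma=(\Delta_Lh)_*\sigma-2c\,({*d\gamma}+\delta h\ins\psi)-4c^2\gamma .\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Infinitesimal Einstein deformations}\label{sec5}

The infinitesimal Einstein deformations of $g$ are the sections $h$ of $S^2_0$ which satisfy \eqref{einstein} (cf.~\cite[Chapter~12]{Besse}). To determine all of them we need a companion to Lemma~\ref{gauge}. Let $Q$ denote the formally self-adjoint operator $*d$ on $3$-forms.

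\begin{Lemma}\label{gauge2}
Let $h$ be a section of $S^2_0$ and $\gamma=h_*\sigma$. Then $\delta h=0$ if and only if $Q\gamma\in\Omega^3_{27}$.
\end{Lemma}

\begin{proof}
For a function $f$ the form $Q(f\sigma)=-df\ins\psi+\tau_0f\sigma$ is orthogonal to $\gamma$. Hence $Q\gamma$ has no component along $\sigma$. As in \eqref{dY}, equation \eqref{np} gives $d(Y\ins\psi)=(\nabla Y)_*\psi-\frac{\tau_0}{4}Y\wedge\sigma$. The form $*(A_*\psi)$ equals $4\sigma$ for $A=\id$, equals $A_*\sigma$ for $A\in\Lambda^2$, and equals $-A_*\sigma$ for $A\in S^2_0$. Therefore, by (B),
\[
(Q\gamma,Y\ins\psi)=\big(\gamma,*((\nabla Y)_*\psi)\big)=-2(h,\nabla Y)=-2(\delta h,Y).\qedhere
\]
\end{proof}

\begin{Theorem}[Alexandrov--Semmelmann]
On a compact nearly parallel $\G_2$-manifold the map $h\mapsto h_*\sigma$ identifies the infinitesimal Einstein deformations with
$$
D_3\;\oplus\;\{\gamma\in\Omega^3_{27}\mid *d\gamma=\tfrac{\tau_0}{2}\gamma\}\;\oplus\;\{\gamma\in\Omega^3_{27}\mid dd^*\gamma=\tfrac{\tau_0^2}{2}\gamma\}.
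$$
\end{Theorem}

\begin{proof}
Let $V$ be the space of forms $h_*\sigma\in\Omega^3_{27}$ with $\delta h=0$. Since $\Delta=Q^2+dd^*$ on $3$-forms, Proposition~\ref{laplace} identifies the infinitesimal Einstein deformations with the space $E$ of all $\gamma\in V$ satisfying
\begin{equation}\label{quad}
(Q+\tau_0)(Q-\tfrac{\tau_0}{2})\gamma+dd^*\gamma=0 .
\end{equation}
For $\gamma\in V$ the form $Q\gamma$ is co-closed and lies in $\Omega^3_{27}$ by Lemma~\ref{gauge2}. Hence it lies in $V$ by Lemma~\ref{gauge}. As $Qdd^*=dd^*Q=0$, the operator $Q$ preserves $E$, and $Q(Q+\tau_0)(Q-\frac{\tau_0}{2})=0$ on $E$. So $E$ is the direct sum of the eigenspaces of $Q|_E$ for $-\tau_0$, $\frac{\tau_0}{2}$ and $0$. These are contained in the three stated spaces, since for $Q\gamma=0$ equation \eqref{quad} reads $dd^*\gamma=\frac{\tau_0^2}{2}\gamma$.

Conversely, elements of the first two spaces are co-closed and elements of the third are exact. In each case $Q\gamma$ is a multiple of $\gamma$, so $\gamma\in V$ by Lemma~\ref{gauge2}, and \eqref{quad} holds.
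\end{proof}

\end{document}
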